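# A short proof that the jumps of the Cochran–Harvey invariants are even

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl and Kim proved that the degrees of the higher-order Alexander polynomials of a 3-manifold jump only by even amounts. Their proof uses Cohn localization and the duality of Reidemeister torsion. We derive their theorem from one identity, $\deg\tau=-\chi(S)-2\dim H_1(W,S)$, where $S$ is a dual surface and $W$ is a long compact piece of the infinite cyclic cover. The identity follows from exact sequences of vector spaces and Poincaré–Lefschetz duality. It also yields monotonicity and the Thurston norm bound, and it extends their congruence with the Thurston norm to arbitrary toroidal boundary.

## 1. Statements

Let $M$ be a compact connected oriented 3-manifold with empty or toroidal boundary. Let $\pi=\pi_1(M)$ and let $\phi\colon\pi\to\mathbb Z$ be an epimorphism.

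Call a quotient $G$ of $\pi$ *admissible* if it is locally indicable and amenable and $\phi$ factors through it. The group ring of a locally indicable amenable group $\Gamma$ is an Ore domain [Hi], [DLMSY, Cor. 6.3], and we write $\mathbb K(\Gamma)$ for its skew field of fractions. Let $\tau(G)$ be the Reidemeister torsion of $M$ over $\mathbb K(G)$, with the convention that $\tau(G)=0$ if $H_*(M;\mathbb K(G))\ne0$. Its degree with respect to $\phi$ is minus an Euler characteristic; see (1) below.

The main theorem of Friedl and Kim, in its general form, is the following.

**Theorem A** ([FK, Thm. 4.1]). *Let $G_1,G_2$ be admissible quotients such that $\pi\to G_2$ factors through $G_1$. If $\tau(G_2)\neq0$, then $\tau(G_1)\ne0$ and*
$$\deg\tau(G_1)=\deg\tau(G_2)+2k\quad\text{for some integer }k\ge0.$$

Let $\pi_r^{(n)}$ denote the rational derived series. The Cochran–Harvey invariant $\delta_n$ is the degree of the Alexander polynomial associated with the admissible quotient $\pi/\pi_r^{(n+1)}$.

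**Corollary A′** ([FK, Thm. 1.1]). *Suppose $\delta_0\ne-\infty$. If $b_1(M)>1$, the sequence $\delta_0,\delta_1,\delta_2,\dots$ is non-decreasing and all its jumps are even. If $b_1(M)=1$ and $\delta_0>0$, the same holds for $\delta_0-1-b_3(M),\ \delta_1,\ \delta_2,\dots$.*

### Previous work

Non-vanishing and the inequality $k\geq0$ are due to Cochran [Co] for knots and to Harvey [H2] in general. Friedl [Fr] gave another proof. That these degrees bound the Thurston norm $\|\phi\|_T$ from below is shown in [Co, H1, Tu, Fr].

Friedl and Kim quote these results and prove the parity statement. They construct a Cohn localization mapping to both $\mathbb K(G_1)$ and $\mathbb K(G_2)$ and show that $M$ is acyclic over it. They then apply torsion duality in its $K_1$ and compare Dieudonné determinants. For closed manifolds and link exteriors in $S^3$, they use results of Turaev and McMullen to identify the common parity with that of $\|\phi\|_T$ [FK, Thm. 1.2].

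I know of no other published proof of the parity in Theorem A. The later parity and symmetry theorems for twisted torsion [FKK] and $L^2$-torsion [DFL] also rest on torsion duality, refined by Euler structures.

### What is new

The proof below treats one group at a time. Call a properly embedded oriented surface $S\subset M$ dual to $\phi$ *tidy* if

* **(a)** on each boundary torus, the curves of $\partial S$ (if any) are essential and coherently oriented;
* **(b)** each component of $M$ cut along $S$ meets both the positive and the negative side of $S$.

**Theorem B.** *Let $G$ be admissible with $\tau(G)\neq0$, and put $G'=\ker(G\to\mathbb Z)$. Let $S$ be tidy, and let $W$ be the part of the infinite cyclic cover between a lift $S_0$ of $S$ and its $m$-th translate. Then for all large $m$,*
$$\deg\tau(G)=-\chi(S)-2\dim H_1\big(W,S_0;\mathbb K(G')\big).$$

Since $\chi(S)$ does not depend on $G$, the parity statement is immediate. The proof of Theorem B (§3) needs no Cohn localization, no duality for torsion, no Euler structures and no comparison between two skew fields.

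The rest of Theorem A follows because Betti numbers cannot increase when $G_2$ is replaced by $G_1$. This is a known rank inequality, which we reprove in §4. Theorem B also gives the following.

**Theorem C.** *Let $G$ be admissible with $\tau(G)\ne0$. Then $\|\phi\|_T-\deg\tau(G)$ is a non-negative even integer, except when $G=\mathbb Z$, $\|\phi\|_T=0$ and the infinite cyclic cover has the rational homology of a point.*

The solid torus shows that the exception is needed. Theorem C contains [FK, Thm. 1.2] and removes its restriction to closed manifolds and link exteriors. No result of [FK] is used below.

The device of translating finite-dimensional homology along an infinite cyclic cover is Milnor's [Mi]. For linear representations, it is known that the Thurston norm bound is sharp exactly when the manifold cut along a suitable taut surface is a homology product [FK2], [AD, §3]. Theorem B is a quantitative counterpart of that criterion.

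## 2. Set-up

### Homology of the cyclic cover

Fix an admissible $G$ and put $K=\mathbb K(G')$. Let $X\to M$ be the infinite cyclic cover defined by $\phi$. The $G$-cover $\widehat M$ of $M$ is a $G'$-cover of $X$. For subcomplexes $B\subset A\subset X$ with preimages $\widehat B\subset\widehat A\subset \widehat M$, put
$$H_i(A,B)=H_i\big(C_*(\widehat A,\widehat B)\otimes_{\mathbb ZG'}K\big),\qquad \beta_i(A,B)=\dim_KH_i(A,B).$$
For compact $A$ we have $\sum(-1)^i\beta_i(A)=\chi(A)$. We use two further standard properties.

**Translation.** *Deck transformations of $X$ preserve the numbers $\beta_i(A,B)$.* Indeed, if $\mu\in G$ and $\phi(\mu)=1$, then $c\otimes k\mapsto c\mu\otimes\mu^{-1}k\mu$ is a semilinear chain isomorphism covering a generator of the deck group.

**Duality.** *If $Y\subset X$ is a compact oriented $d$-manifold whose boundary is the union of submanifolds $A,B$ meeting along their common boundary, then $\beta_i(Y,A)=\beta_{d-i}(Y,B)$.* This is Poincaré–Lefschetz duality. The boundary matrices of dual cell structures are conjugate transposes of one another, up to sign. They have equal ranks because $g\mapsto g^{-1}$ extends to an anti-automorphism of $K$.

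### The invariants as dimensions

The subring $R=\bigoplus_j\mu^jK$ of $\mathbb K(G)$ is the skew Laurent polynomial ring $K[t^{\pm1}]$ over which the Alexander polynomials are defined. Its field of fractions is $\mathbb K(G)$. Since $R=\mathbb ZG\otimes_{\mathbb ZG'}K$, we have $H_i(M;R)=H_i(X)$.

The ring $R$ is Euclidean, and $\dim_K R/pR=\deg p$ for $p\neq0$. So a finitely generated $R$-module is torsion exactly when it is finite-dimensional over $K$. The degree of the Alexander polynomial is $\beta_1(X)$ if this is finite, and $-\infty$ otherwise. Likewise $\tau(G)\ne0$ if and only if all $\beta_i(X)$ are finite, and then
$$\deg\tau(G)=-\sum_i(-1)^i\beta_i(X).\tag{1}$$
To see this standard formula [Fr, Thm. 1.1], split $C_*(M;R)$ into two-term complexes $R\xrightarrow{p}R$. The required changes of basis are invertible over $R$, so they have degree zero. A summand in dimensions $i+1,i$ contributes $(-1)^{i+1}\deg p$ to each side.

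Nothing else about torsion will be used, so the reader may take (1) as the definition.

### Tidy surfaces exist

Recall that $\|\phi\|_T$ is the minimum, over surfaces $S$ dual to $\phi$, of $\chi_-(S)=\sum_F\max(0,-\chi(F))$, where $F$ runs over the components of $S$. Among the minimizers, choose $S$ with the fewest boundary curves and, subject to that, the fewest components.

If (a) failed, we could cap off an innermost inessential boundary curve, or join two adjacent oppositely oriented curves by an annulus. If (b) failed for some piece, the components of $S$ adjacent to that piece would together be zero in $H_2(M,\partial M;\mathbb Z)$, and we could discard them. None of these moves increases $\chi_-$. Hence $S$ is tidy and norm-minimizing.

## 3. Proof of Theorem B

Let $S_j$ $(j\in\mathbb Z)$ be the consecutive lifts of $S$ to $X$. Each $S_j$ divides $X$ into $X_{\le j}$ and $X_{\ge j}$, and $W=X_{\ge0}\cap X_{\le m}$. Put
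$$a_i=\beta_i(X,X_{\le0}),\qquad c_i=\beta_i(X,X_{\ge0}).$$

**Step 1: cut $X$ in two.** By excision,
$$H_*(X,S_0)\cong H_*(X,X_{\le0})\oplus H_*(X,X_{\ge0}).$$
Both $H_*(X)$ and $H_*(S_0)$ are finite-dimensional. So the exact sequence of $(X,S_0)$ shows that all $a_i$ and $c_i$ are finite and, by (1), that
$$-\deg\tau(G)=\chi(S)+\sum_i(-1)^i(a_i+c_i).\tag{2}$$

**Step 2: read off both halves in $W$.** A basis of $H_*(X,X_{\le0})$ is represented by finitely many chains, and these lie in $X_{\le m}$ for large $m$. For such $m$ the map $H_*(X,X_{\le0})\to H_*(X,X_{\le m})$ is zero. By excision, the exact sequence of the triple $(X,X_{\le m},X_{\le0})$ therefore becomes
$$0\to H_{i+1}(X,X_{\le m})\to H_i(W,S_0)\to H_i(X,X_{\le0})\to0.$$
By translation, the left term has dimension $a_{i+1}$. The same argument applies with the direction of $X$ reversed. Thus, for large $m$,
$$\beta_i(W,S_0)=a_i+a_{i+1},\qquad \beta_i(W,S_m)=c_i+c_{i+1}.\tag{3}$$

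**Step 3: apply duality to $W$.** We claim that
$$\beta_i(W,S_0)=\beta_{3-i}(W,S_m).\tag{4}$$
If $M$ is closed, this is duality. In general $\partial W=S_0\cup V\cup S_m$ with $V=W\cap\partial X$, and it suffices to show that $H_*(V\cup S_m,S_m)=0$. By (a), $V$ consists of annuli running from $S_0$ to $S_m$ and of lifts of the boundary tori that miss $S$. The annuli deformation retract into $S_m$, so only the tori matter.

Such a torus has infinitely many lifts $T_j\subset\partial X$, all with the same Betti numbers. Since $X$ is connected and non-compact, $H_3(X,\partial X)=0$. Hence $\bigoplus_jH_2(T_j)$ injects into the finite-dimensional space $H_2(X)$, which forces $\beta_2(T_j)=0$. Then $\beta_0(T_j)=0$ by duality, and $\beta_1(T_j)=0$ because $\chi(T_j)=0$. This proves (4).

**Conclusion.** By (b), every component of $W$ meets both $S_0$ and $S_m$. So both numbers in (3) vanish for $i=0$, and by (4) they also vanish for $i=3$. Hence $a_i=c_i=0$ for $i\ne2$. Now (3) and (4) give
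$$a_2=\beta_1(W,S_0)=\beta_2(W,S_m)=c_2 .$$
Substituting in (2) gives $-\deg\tau(G)=\chi(S)+2\beta_1(W,S_0)$. ∎

## 4. Proof of Theorem A

Parity is now proved. For non-vanishing and $k\ge0$, which [FK] quotes from [H2], we use a rank inequality. It is due to Gersten [Ge] and Howie–Schneebeli [HS], following Strebel [St]. We include a proof, which is a version of the usual tower argument going back to Higman [Hi].

**Lemma.** *Let $\psi\colon\Gamma_1\to\Gamma_2$ be an epimorphism of locally indicable amenable groups, and let $A$ be a matrix over $\mathbb Z\Gamma_1$. Then $\operatorname{rank}_{\mathbb K(\Gamma_1)}A\ge\operatorname{rank}_{\mathbb K(\Gamma_2)}\psi(A)$. Consequently, for every finite free $\mathbb Z\Gamma_1$-complex $C$,*
$$\dim H_i(C\otimes\mathbb K(\Gamma_1))\le\dim H_i(C\otimes\mathbb K(\Gamma_2)).$$

*Proof.* After deleting columns, we may assume that the columns of $\psi(A)$ are independent. By clearing denominators, it suffices to show that $A$ is injective over $\mathbb Z\Gamma_1$.

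Let $N=\ker\psi$. View $A$ as an $N$-equivariant map $f\colon\mathbb Z[P]\to\mathbb Z[Q]$, where the free right $N$-sets $P,Q$ are disjoint unions of copies of $\Gamma_1$. For each subgroup $U\le N$ there is an induced map $f_U\colon\mathbb Z[P/U]\to\mathbb Z[Q/U]$, and $f_N=\psi(A)$.

Fix a finite set $E\subset P$. Call $U$ *good* if $f_U$ is injective on $\mathbb Z[EU/U]$. The group $N$ is good, and we must show that the trivial group is good.

Let $F\subset P\sqcup Q$ be the finite set consisting of $E$ and the supports of the $f(e)$ for $e\in E$. Choose a good $U$ for which $F$ meets as many $U$-orbits as possible. Goodness depends only on which points of $F$ share an orbit. We may therefore assume that $U$ is generated by the finitely many $u\in U$ with $Fu\cap F\neq\emptyset$.

Suppose $U\ne1$. By local indicability, $U$ has a normal subgroup $U'$ with $U/U'=\langle z\rangle$ infinite cyclic. Then
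$$f_{U'}\colon\mathbb Z[EU/U']\to\mathbb Z[Q/U']$$
is a map of free $\mathbb Z[z^{\pm1}]$-modules, and it is injective modulo $z-1$ because $U$ is good. It is therefore injective: a non-zero kernel element, divided by the highest possible power of $z-1$, would give a non-zero kernel element modulo $z-1$. So $U'$ is good.

But one of the generators $u$ lies outside $U'$. Hence there are points $p,pu\in F$ in the same $U$-orbit and in different $U'$-orbits. This contradicts the choice of $U$. ∎

*Proof of Theorem A.* Apply the Lemma to $G_1\to G_2$ and the chain complex of $M$. It shows that $\tau(G_2)\neq0$ implies $\tau(G_1)\ne0$. Now fix a tidy $S$, and take $m$ large enough for both groups. Theorem B gives $\deg\tau(G_1)-\deg\tau(G_2)=2k$, where
$$k=\dim H_1\big(W,S_0;\mathbb K(G_2')\big)-\dim H_1\big(W,S_0;\mathbb K(G_1')\big).$$
The Lemma, applied to $G_1'\to G_2'$ and the chain complex of $(W,S_0)$, shows that $k\ge0$. ∎

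## 5. The invariants $\delta_n$ and the Thurston norm

*Proof of Corollary A′.* This is the usual passage between $\deg\tau$ and $\beta_1(X)$; compare [Fr, §4]. Let $G$ be admissible with $\beta_1(X)$ finite. We have $\beta_3(X)=0$, since $X$ is connected and non-compact. Also $H_0(X)=K/\sum_{g\in G'}(g-1)K$, so $\beta_0(X)$ is $1$ if $G=\mathbb Z$ and $0$ otherwise. Thus $H_i(M;\mathbb K(G))=0$ for $i\ne2$, and also for $i=2$ because $\chi(M)=0$. Hence $\tau(G)\neq0$.

If $\partial M\ne\emptyset$, then $M$ collapses to a 2-complex. The torsion module $H_2(M;R)$ then embeds in a free module, so it vanishes. If $M$ is closed, duality and universal coefficients identify $H_2(M;R)$ with the conjugate of $\operatorname{Ext}^1_R(H_0(M;R),R)$, so $\beta_2(X)=\beta_0(X)$. By (1),
$$\deg\tau(G)=\begin{cases}\beta_1(X)-1-b_3(M)&\text{if }G=\mathbb Z,\\ \beta_1(X)&\text{otherwise.}\end{cases}\tag{5}$$

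Now put $\Gamma_n=\pi/\pi_r^{(n+1)}$. Since $\delta_0\ne-\infty$, we have $\tau(\Gamma_0)\ne0$. By Theorem A, all $\tau(\Gamma_n)$ are non-zero, and their degrees form a non-decreasing sequence with even jumps.

If $b_1(M)>1$, no $\Gamma_n$ is cyclic. If $b_1(M)=1$, then $\Gamma_0=\mathbb Z$, and $\pi_r^{(1)}/\pi_r^{(2)}=H_1(X;\mathbb Z)/\text{torsion}$ has rank $\delta_0>0$. So $\Gamma_n\ne\mathbb Z$ for $n\ge1$. In both cases (5) shows that $(\deg\tau(\Gamma_n))_{n\ge0}$ is the sequence in the statement. ∎

*Proof of Theorem C.* Let $S$ be tidy and norm-minimizing. If $S$ has $s$ sphere components and no disc component, then $\|\phi\|_T=-\chi(S)+2s$, and Theorem B gives
$$\|\phi\|_T-\deg\tau(G)=2s+2\beta_1(W,S_0).$$

Suppose instead that $S$ has a disc component $D$. Its boundary is essential in a torus, so $D$ is non-separating. Hence $M\simeq S^1\vee Y$, where $Y$ is $M$ cut along $D$. Since $H_*(M;\mathbb K(G))=0$, the exact sequence of $(M,Y)$ shows that $H_*(Y;\mathbb K(G))$ is one-dimensional and concentrated in degree $0$.

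Non-vanishing in degree $0$ forces $\pi_1(Y)\to G$ to be trivial. Therefore $G=\mathbb Z$ and $D$ is dual to $\pm\phi$, so $\|\phi\|_T=0$. It also follows that $Y$ has the rational homology of a point. So does $X$, which is homotopy equivalent to a line with copies of $Y$ attached. This is the stated exception. ∎

The exception cannot occur under the hypotheses of Corollary A′. So every term of the sequences there is at most $\|\phi\|_T$ and is congruent to it modulo 2, for every $M$ with empty or toroidal boundary.

**Remarks.**

1. By Theorem B, $\deg\tau(G)$ has the parity of the number of boundary curves of $S$. It is thus even for closed manifolds and odd for knot exteriors. With (5), this recovers Friedl and Kim's answer to Cochran's question: for a knot and $n\geq1$, $\delta_n$ is never a non-zero even number.

2. In [FK, Thm. 4.4] the congruence with $\|\phi\|_T$ is stated for $\max\{0,\deg\tau\}$. That truncated form fails for a non-trivial knot with trivial Alexander polynomial, where $\deg\tau(\mathbb Z)=-1$ and $\|\phi\|_T$ is odd. This is why Theorem C is stated without truncation. Their Theorem 1.2 is not affected.
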